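# The Taylor expansion of Tr f(H+V) by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be self-adjoint with compact resolvent, let $V$ be bounded and self-adjoint, and let $f\in C_c^{n+1}(\mathbb R)$. Skripka proved that $\operatorname{Tr}f(H+V)$ has a Taylor expansion with divided-difference coefficients and remainder $O(\|V\|^n)$. We give a short proof from first principles. The product rule shows that the Taylor coefficients and the Taylor remainder of $f(H+tV)$ have finite, explicitly bounded rank. The trace-norm estimates then follow from the classical operator-norm estimates.

## 1. The theorem

Throughout, $H$ is a self-adjoint operator with compact resolvent on a separable Hilbert space $\mathcal H$, the operator $V$ is bounded and self-adjoint, $n\ge1$, and $f\in C_c^{n+1}(\mathbb R)$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. For a self-adjoint operator $A$ with spectral measure $E_A$, put
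$$N(A)=\operatorname{rank}E_A(\operatorname{supp}f).$$

Fix an orthonormal basis with $H\psi_i=\mu_i\psi_i$, and put $v_{ij}=\langle V\psi_i,\psi_j\rangle$, so that $V\psi_i=\sum_jv_{ij}\psi_j$. The $k$th divided difference of a function $h$ is denoted by $h^{[k]}$. It is a symmetric function of $k+1$ variables.

Normalize the Fourier transform by $f(x)=\int\hat f(\xi)e^{\mathrm i\xi x}\,d\xi$. For $0\le k\le n$, the Cauchy–Schwarz inequality with weight $1+\xi^2$ and Plancherel's theorem give
$$c_k(f):=\frac1{k!}\int_{\mathbb R}|\xi|^k|\hat f(\xi)|\,d\xi\le\frac{\big(\|f^{(k)}\|_{L^2}^2+\|f^{(k+1)}\|_{L^2}^2\big)^{1/2}}{\sqrt2\,k!}<\infty .$$

**Theorem.** *The function $F(t)=f(H+tV)$ is of class $C^n$ in the operator norm. Put*
$$F_k=\frac{F^{(k)}(0)}{k!}\quad(0\le k\le n),\qquad R_n=f(H+V)-\sum_{k=0}^{n-1}F_k .$$

**(a)** *These operators have finite rank:*
$$\operatorname{rank}F_k\le(k+1)N(H),\qquad \operatorname{rank}R_n\le nN(H)+N(H+V).$$

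**(b)** *For every $t\in\mathbb R$,*
$$\Big\|\frac{F^{(n)}(t)}{n!}\Big\|_1\le(n+1)\,c_n(f)\,N(H+tV)\,\|V\|^n. \tag{1}$$
*Moreover,*
$$|\operatorname{Tr}R_n|\le\|R_n\|_1\le c_n(f)\,\big(nN(H)+N(H+V)\big)\,\|V\|^n. \tag{2}$$
*The right side of (2) is $O(\|V\|^n)$, uniformly for $V$ in any norm-bounded set.*

**(c)** *Let $I_1\subset I_2\subset\cdots$ be finite sets exhausting the index set of the basis. For $1\le k\le n$,*
$$\operatorname{Tr}F_k=\frac1k\lim_{m\to\infty}\sum_{i_1,\dots,i_k\in I_m}(f')^{[k-1]}(\mu_{i_1},\dots,\mu_{i_k})\,v_{i_1i_2}v_{i_2i_3}\cdots v_{i_ki_1}. \tag{3}$$

In (3), take $I_m=\{i:|\mu_i|\le m\}$, reverse the order of the indices, and group equal eigenvalues. This gives the expansion
$$\begin{aligned}
\operatorname{Tr}f(H+V)={}&\operatorname{Tr}f(H)\\
&+\sum_{k=1}^{n-1}\frac1k\sum_{\lambda_1,\dots,\lambda_k\in\operatorname{spec}H}(f')^{[k-1]}(\lambda_1,\dots,\lambda_k)\operatorname{Tr}\big(E_H(\{\lambda_1\})V\cdots E_H(\{\lambda_k\})V\big)\\
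&+\operatorname{Tr}R_n .
\end{aligned}\tag{4}$$
The inner series is the limit of the sums over $|\lambda_1|,\dots,|\lambda_k|\le m$, as in the proof in [S14]. It need not converge absolutely (Remark 3).

## 2. Previous work and what is new

**Previous results.** The expansion is due to Hansen [H] for matrices. Van Suijlekom [vS] extended it to operators under summability and commutator hypotheses. For a general $H$ with compact resolvent, Azamov, Carey and Sukochev [ACS] treated $n=1$.

The result for all $n$ is the main theorem of Skripka [S14, Theorems 3.2 and 3.4, Corollary 3.5]. It consists of the expansion (4), its eigenvector form, and the bounds
$$\Big\|\frac{F^{(n)}(t)}{n!}\Big\|_1\le C_{H,f,n}\,N(H+tV)\|V\|^n\quad(0\le t\le1),\qquad
|\operatorname{Tr}R_n|\le C_{H,f,n}\sup_{0\le t\le1}N(H+tV)\,\|V\|^n .$$
The theorem above contains all of these statements, with $C_{H,f,n}=(n+1)c_n(f)$.

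The proof in [S14] is the most elementary earlier one that I know in this generality. It writes $f$ as a difference of nonnegative functions with smooth dyadic roots, and estimates multiple operator integrals by a recursion over those roots. It uses two constructions of these integrals, their equivalence, and their symbol calculus. For the coefficients it quotes a trace formula involving multiple spectral measures.

Later, Skripka [S18] obtained a remainder $O(\|f^{(n)}\|_\infty\|V\|^n)$ and spectral shift representations in semifinite von Neumann algebras. Chattopadhyay, Pradhan and Skripka [CPS] obtained estimates and representations for less smooth $f$. The key estimate in [CPS, §2], whose proof follows [S18, Theorem 3.1], rests on the deep Schatten-norm theorem of Potapov, Skripka and Sukochev [PSS]. These refinements, and the supplementary results of [S14] on Hilbert–Schmidt resolvents, are not reproved here.

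**What is new.** The new ingredient is the rank bound (a), which I have not found in the literature on this problem. It takes one application of the product rule, and it reduces the trace-norm estimates to
$$\|X\|_1\le(\operatorname{rank}X)\,\|X\|. \tag{5}$$
No decomposition of $f$, no roots, and no results about multiple operator integrals are needed. Besides basic spectral theory and Fourier analysis, we use only the Dyson series and the classical Hermite–Genocchi formula for divided differences.

The argument also adds to the statement in [S14]:

- The constant is explicit for every $f\in C_c^{n+1}$ and is a seminorm of $f$. In [S14] it is made explicit for nonnegative $f$ with smooth dyadic roots, in terms of those roots.
- The bound (2) controls the trace norm, and it counts eigenvalues only at $t=0$ and $t=1$.

**Borrowed ideas.** Step 1 below is classical (see, for example, [ACDS]), and we include its proof. Factoring $f$ and applying a Leibniz rule goes back, in this problem, to [ACS] and [S14]. A smooth cutoff equal to $1$ on $\operatorname{supp}f$ is a standard device. One appears in [CPS], where its derivatives enter the constants. Here the cutoff does not enter any constant. In Step 3, the truncation of $V$ is taken from [S14], and the cyclic symmetrization is the usual one (compare [vS]).

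## 3. Proof

We begin with a standard observation. Let $a>0$ and $\|V\|\le r$. A nonzero vector $x$ in the range of $E_{H+V}([-a,a])$ satisfies $\|Hx\|\le(a+r)\|x\|$, so it is not annihilated by $E_H([-a-r,a+r])$. Hence
$$\operatorname{rank}E_{H+V}([-a,a])\le\operatorname{rank}E_H([-a-r,a+r])<\infty. \tag{6}$$
Thus $H+V$ has compact resolvent, and $N(H+V)$ is bounded uniformly for $\|V\|\le r$.

### Step 1. The operator norm

Let $\Delta_k=\{s\in[0,1]^{k+1}:s_0+\dots+s_k=1\}$, with the measure $ds=ds_1\cdots ds_k$ of total mass $1/k!$. Integrals of operators are taken in the strong sense.

Put $U_\xi(t)=e^{\mathrm i\xi(H+tV)}$. Iterating Duhamel's formula
$$U_\xi(t)=e^{\mathrm i\xi H}+\mathrm i\xi t\int_0^1e^{\mathrm i(1-s)\xi H}\,V\,U_{s\xi}(t)\,ds$$
gives the Dyson series
$$U_\xi(t)=\sum_{k\ge0}(\mathrm i\xi t)^k\int_{\Delta_k}e^{\mathrm is_0\xi H}Ve^{\mathrm is_1\xi H}\cdots Ve^{\mathrm is_k\xi H}\,ds .$$
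Its $k$th term has norm at most $(|\xi t|\,\|V\|)^k/k!$. So $U_\xi$ is smooth in the operator norm, and $\|U_\xi^{(k)}(0)\|\le|\xi|^k\|V\|^k$. Replacing $H$ by $H+tV$ gives the same bound at every real $t$.

For $k\le n$ these bounds are integrable against $|\hat f|$. By dominated convergence, applied to the norms of the errors in the difference quotients, we may differentiate
$$F(t)=\int_{\mathbb R}\hat f(\xi)\,U_\xi(t)\,d\xi$$
$n$ times in the operator norm under the integral sign. The derivatives are norm continuous, again by dominated convergence. Therefore
$$F_k=\int_{\mathbb R}\hat f(\xi)(\mathrm i\xi)^k\int_{\Delta_k}e^{\mathrm is_0\xi H}Ve^{\mathrm is_1\xi H}\cdots Ve^{\mathrm is_k\xi H}\,ds\,d\xi \tag{7}$$
and
$$\Big\|\frac{F^{(n)}(t)}{n!}\Big\|\le c_n(f)\|V\|^n,\qquad \|R_n\|\le c_n(f)\|V\|^n. \tag{8}$$
The second inequality follows from the first by Taylor's formula.

### Step 2. The rank: proof of (a) and (b)

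The eigenvalues of $H$ have no finite accumulation point. So there is a real function $g\in C_c^\infty(\mathbb R)$ that equals $1$ on $\operatorname{supp}f$ and vanishes at every eigenvalue outside $\operatorname{supp}f$. Then $f=fg$, and $P=g(H)$ is a projection of rank $N(H)$.

Step 1 also applies to $G(t)=g(H+tV)$. Put $G_k=G^{(k)}(0)/k!$, so that $G_0=P$. Since $F(t)=F(t)G(t)$, the product rule gives
$$\boxed{\,F_k=F_kP+\sum_{j=0}^{k-1}F_jG_{k-j}\,}\qquad(0\le k\le n). \tag{9}$$
By induction on $k$, the ranges of $F_0,\dots,F_k$ all lie in the subspace
$$L_k=F_0P\mathcal H+\dots+F_kP\mathcal H,\qquad \dim L_k\le(k+1)N(H).$$
The range of $R_n$ therefore lies in $L_{n-1}+f(H+V)\mathcal H$, which has dimension at most $nN(H)+N(H+V)$. This proves (a).

Now (2) follows from (a), (5) and (8). So does (1), on applying (a) with $H+tV$ in place of $H$. The uniformity in $V$ follows from (6). This proves (b).

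### Step 3. The coefficients: proof of (c)

Let $Q_m$ be the orthogonal projection onto $\operatorname{span}\{\psi_i:i\in I_m\}$. Let $F_{k,m}$ and $G_{k,m}$ be the operators $F_k$ and $G_k$ formed with $V_m=Q_mVQ_m$ in place of $V$.

*Convergence.* We have $V_m\to V$ strongly and $\|V_m\|\le\|V\|$. By (7) and dominated convergence, $F_{k,m}\to F_k$ and $G_{k,m}\to G_k$ strongly, with norms bounded in $m$. Subtracting the identities (9) for $V_m$ and $V$ gives
$$F_{k,m}-F_k=(F_{k,m}-F_k)P+\sum_{j<k}F_j(G_{k-j,m}-G_{k-j})+\sum_{j<k}(F_{j,m}-F_j)G_{k-j,m}.$$

If $B_m\to0$ strongly and $X$ has finite rank, then $\|B_mX\|_1\to0$, as one sees by writing $X$ as a sum of rank-one operators. This applies to the first term on the right. It also applies to the adjoint of each term in the first sum, because $F_j$ has finite rank and the $G$'s are self-adjoint. The last sum tends to zero in trace norm by induction on $k$ (it is empty for $k=0$). Hence $\|F_{k,m}-F_k\|_1\to0$, and so
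$$\operatorname{Tr}F_{k,m}\to\operatorname{Tr}F_k .$$

*The finite sum.* The Hermite–Genocchi formula states that, for $h\in C^k(\mathbb R)$,
$$h^{[k]}(x_0,\dots,x_k)=\int_{\Delta_k}h^{(k)}(s_0x_0+\dots+s_kx_k)\,ds. \tag{10}$$
Let $1\le k\le n$, and compute the diagonal entries of (7), with $V_m$ in place of $V$, in the basis $(\psi_i)$. All sums are finite. The $\xi$-integral produces $f^{(k)}$, and the $s$-integral then produces $f^{[k]}$ by (10). Thus
$$\operatorname{Tr}F_{k,m}=\sum_{i_1,\dots,i_k\in I_m}f^{[k]}(\mu_{i_1},\dots,\mu_{i_k},\mu_{i_1})\,v_{i_1i_2}\cdots v_{i_ki_1}.$$

The product of the $v$'s is invariant under cyclic permutations of the indices, and $f^{[k]}$ is symmetric. So the last argument $\mu_{i_1}$ can be replaced by any $\mu_{i_l}$ without changing the sum. Average over $l$ and use the identity
$$\sum_{l=1}^kf^{[k]}(x_1,\dots,x_k,x_l)=\frac d{dt}\Big|_{t=0}f^{[k-1]}(x_1+t,\dots,x_k+t)=(f')^{[k-1]}(x_1,\dots,x_k).$$
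Here the first equality is the chain rule together with the definition of a divided difference at a repeated node. The second follows from (10). We obtain
$$\operatorname{Tr}F_{k,m}=\frac1k\sum_{i_1,\dots,i_k\in I_m}(f')^{[k-1]}(\mu_{i_1},\dots,\mu_{i_k})\,v_{i_1i_2}\cdots v_{i_ki_1}.$$
Letting $m\to\infty$ proves (3) and completes the proof of the theorem. ∎

## 4. Remarks

These remarks are not used in the proof.

**Remark 1 (the exact support).** The bounds in [S14, Theorem 3.2] count eigenvalues in $\operatorname{supp}f$. The proof there uses a decomposition $f=f_1-f_2$ with $\sqrt{f_1},\sqrt{f_2}\in C_c^{n+1}$, and such functions cannot always be supported in $\operatorname{supp}f$.

For example, take $f(x)=\max(1-x^2,0)^{n+2}$. If $f_1$ and $f_2$ were supported in $[-1,1]$, both would be $o((1-x)^{2n+2})$ as $x\uparrow1$, whereas $f$ is not. So that argument, read literally, counts eigenvalues in a larger set. This does not affect its conclusion $O(\|V\|^n)$. Step 2 gives the bounds with $\operatorname{supp}f$ itself, as stated.

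**Remark 2 (the factor $k+1$ in (a) is sharp).** Let $H\psi_j=j\psi_j$ and $V\psi_j=\psi_{j-1}+\psi_{j+1}$ for $j\ge0$, with $\psi_{-1}=0$. Let $\operatorname{supp}f\subset(-1,1)$ and $f(0)=1$, so that $N(H)=1$.

By (7) and (10), $\langle F_k\psi_i,\psi_j\rangle$ is the sum of $f^{[k]}(i_0,\dots,i_k)$ over the nearest-neighbour walks $i=i_0,\dots,i_k=j$ in the nonnegative integers. Only walks that visit $0$ contribute. There are none if $i+j>k$. If $i+j=k$ there is exactly one, and it contributes $(-1)^k/(i!\,j!)\ne0$. Hence $\operatorname{rank}F_k=k+1$.

**Remark 3 (the series in (3) need not converge absolutely).** Let
$$\mathcal H=\mathbb C\psi_0\oplus\bigoplus_{r\ge1}\mathbb C^{64^r},$$
with $H\psi_0=0$ and $H=r$ on the $r$th block. Let the $r$th diagonal block of $V$ be a symmetric orthogonal matrix with entries $\pm8^{-r}$, that is, a normalized Sylvester–Hadamard matrix. Put $v_{0j}=v_{j0}=16^{-r}$ for $j$ in the $r$th block, and let all other entries vanish. Then $V$ is bounded, since $\sum_j|v_{0j}|^2=\sum_r4^{-r}<\infty$.

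Take $\operatorname{supp}f\subset(-1,1)$ and $f'(0)=1$, so that $(f')^{[2]}(0,r,r)=r^{-2}$. For $k=3$, consider the terms indexed by $(0,j,l)$ with $j$ and $l$ in the $r$th block. Their absolute values sum to
$$64^{2r}\cdot16^{-2r}\cdot8^{-r}\cdot r^{-2}=2^r/r^2,$$
which tends to infinity. If the eigenvalues in the $r$th block are instead chosen distinct in $[r,r+1)$, this sum is still at least $2^r/(r+1)^2$. So the series in (4) need not converge absolutely either.
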